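\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sp}{\mathrm{Spin}}\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Global anomalies and the cubic form]{Global anomalies and the cubic form of genus one fibered Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
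We prove that global (Dai--Freed) anomalies cancel, along with the local ones, in six-dimensional F-theory on a smooth Calabi--Yau threefold with a flat genus one fibration that has local sections. The result holds for the group $U(1)^r\times\Z_N$ determined by the divisors of the threefold, for all $r$ and $N$ and for arbitrary singular fibers. It extends to non-abelian gauge groups with simply connected derived subgroup. The Green--Schwarz class, including its torsion part, is given by an explicit formula. The main tool is an expression for the cubic form and the second Chern class in terms of the matter representation. It turns global anomaly cancellation into the integrality of the Riemann--Roch polynomial.
\end{abstract}
\maketitle

F-theory assigns a six-dimensional supergravity theory to a Calabi--Yau threefold fibered in curves of genus one. The theory is chiral, so it is consistent only if its anomalies cancel, and each cancellation condition is a prediction about the threefold. Grassi and Morrison \cite{GM1,GM2} studied the local anomalies from this point of view. The main result of \cite{GM2} concerns fibrations with a section and Mordell--Weil rank zero. It says that the local anomalies cancel provided that an Euler characteristic formula holds and that the matter cycle matches the Tate cycles and the intersections of the discriminant components. The matching is then checked on a list of singularities. Abelian factors were treated by Park \cite{Park}, and the conditions were related to five-dimensional Chern--Simons terms in \cite{GK}.

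A theory without local anomalies can still be anomalous. Monnier and Moore \cite{MM} showed that what remains after the Green--Schwarz mechanism is a homomorphism
\[\alpha:\Omega_7^{\Sp}(BG)\longrightarrow\R/\Z ,\]
where $G$ is the gauge group. It depends on a class $b\in H^4(BG;H^2(B,\Z))$, where $B$ is the base of the fibration, and the local anomalies do not see the torsion part of $b$. The bordism group vanishes for products of $U(1)$'s and simply connected groups \cite{Tach}. But it is $\Z_{16}$ for $G=\Z_2$ and $\Z_9$ for $G=\Z_3$, and such groups arise from fibrations without a section. This left two questions: what is $b$ geometrically, and does $\alpha$ vanish in F-theory?

Dierigl, Oehlmann and Schimannek \cite{DOS} related the torsion coefficient to the height pairing of a multisection by a physical argument. They observed a congruence modulo $9$ in thirteen $\Z_3$ models over $\PP^2$. Dierigl and Tartaglia \cite{DT} worked out the constraints for several cyclic groups and announced further checks on examples. The work closest to ours is that of Cheng, Milam and Minasian \cite{CMM}. They argue that $\Z_N$ anomalies reappear, after circle compactification, in the quantization of Chern--Simons couplings. Section~\ref{sec:global} contains a mathematical form of that idea. To use it one must know that these couplings are the intersection numbers of the threefold. Formulas of this kind were derived for generic fibrations with $N\le5$ in \cite{PS}, and conjectured for finite gauge groups on the basis of duality in \cite{DKS}.

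In this paper we answer both questions for smooth flat fibrations with local sections, with no assumption of genericity and no appeal to duality. We give $b$ explicitly and prove that $\alpha$ vanishes on the whole bordism group of $U(1)^r\times\Z_N$. The same then follows for non-abelian groups with simply connected derived subgroup. The local conditions of \cite{GM2} come out along the way, with no case by case check, but our object is the global statement. The cases that we do not reach are listed in Section~\ref{sec:disc}.

The paper is arranged as follows. Sections~\ref{sec:group} and \ref{sec:matter} define the gauge group, the matter representation and the class $b$. Section~\ref{sec:rel} proves three relations among codimension two classes for families of genus one curves. Section~\ref{sec:cubic} converts them into formulas for the cubic form, the second Chern class and the Euler characteristic. Section~\ref{sec:anom} recalls the anomalies, and Section~\ref{sec:global} contains the Main Result. Explicit congruences are given in Section~\ref{sec:ex}. The deformation theory and the bordism computations are in two appendices.

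\section{The gauge group}\label{sec:group}

Throughout, $X$ is a smooth complex projective threefold with $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$. The map $\pi:X\to B$ is a flat morphism to a smooth projective surface, and its general fiber $F$ is a smooth connected curve of genus one. We assume that \emph{every fiber contains a point at which $\pi$ is smooth}. Equivalently, $\pi$ has local analytic sections. This holds for the equidimensional crepant resolutions of Weierstrass models studied in \cite{GM2}. We make no other assumption on the fibers.

Every fiber $C$ is a local complete intersection with $\omega_C\cong\cO_C$. Since $R^1\pi_*\omega_X\cong\omega_B$ \cite[Prop.~7.6]{Kol}, base change gives $h^1(\cO_C)=1$, and so $h^0(\cO_C)=1$. We have $h^1(\cO_B)=h^2(\cO_B)=0$. The lattice $\Gamma=H^2(B,\Z)/\text{torsion}$ is unimodular of signature $(1,n_T)$. The class $K=K_B$ is characteristic in $\Gamma$, and Noether's formula gives $K^2=9-n_T$ and $c_2(B)=12-K^2$.

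Choose a lattice $\Lambda\subset\Pic X$ that maps isomorphically onto $(\Pic X/\pi^*\Pic B)/\text{torsion}$. For $D\in\Lambda$ put
\[f(D)=D\cdot F,\quad h(D)=\pi_*(D^2)\in\Gamma,\quad \kappa(D)=D^3,\quad c(D)=c_2(X)\cdot D .\]
Let $\T=\Lambda\otimes U(1)$. Then $f$ is a character of $\T$, and we define
\[A=\ker(f:\T\to U(1))\cong U(1)^r\times\Z_N .\]
Here $r=h^{1,1}(X)-h^{1,1}(B)-1$, and $N$ is the least degree of a multisection class. In five dimensions $f$ is the Kaluza--Klein character (cf.\ \cite[\S2]{DOS}). When reducible fibers occur only in codimension two and $H^3(X,\Z)$ is torsion free, the usual dictionary identifies $A$ with the gauge group.

Suppose now that there are reducible fibers in codimension one. Suppose also that over each component $\Sigma$ of the discriminant the monodromy fixes a component of multiplicity one, as it does when there is a section. Discard one such component for each $\Sigma$, and let $E_i$ be the irreducible divisors swept out by the others. Let $e_i$ be a connected component of a general fiber of $E_i\to\pi(E_i)$. Then $(-E_i\cdot e_j)$ is the Cartan matrix of the gauge algebra. The simple coroots $E_i$ and simple roots $-e_i$ define a connected compact group $\widetilde G$ with maximal torus $\T$. As $f(E_i)=0$, the character $f$ extends to $\widetilde G$, and the gauge group is
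\[G=\ker(f:\widetilde G\to U(1))\supset A .\]
The derived group $G'$ of $\widetilde G$ is simply connected exactly when the images of the $E_i$ span a primitive sublattice of $\Lambda$. With a section, this is the case if the Mordell--Weil group is torsion free.

\section{The matter representation and the Green--Schwarz class}\label{sec:matter}

Let $\beta$ be a numerical class of curves contracted by $\pi$. It is determined by the character of $\T$ that it defines, and $F$ defines $f$. The genus zero Gromov--Witten invariants of $X$ determine the Gopakumar--Vafa invariants $n_\beta$ by
\[\mathrm{GW}_\beta=\sum_{e\mid\beta}e^{-3}\,n_{\beta/e}.\]
Let $\cP$ be the finite set of classes $\beta$ such that $\beta$ and $F-\beta$ are both effective and nonzero. The \emph{virtual matter representation} $\rho_X$ of $A$ is defined by
\[\rho_X\oplus\overline{\rho_X}=\sum_{\beta\in\cP}n_\beta\,[\beta|_A].\]
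An isolated $(-1,-1)$-curve contributes $1$ to $n_\beta$, and a ruling over a curve of genus $g$ contributes $2g-2$. So this is the charged part of ``hypermultiplets minus vector multiplets,'' counted as in \cite{WitMF} and \cite[\S3]{GM2}. The use of $n_\beta$ for arbitrary fibers follows \cite{KP,OS}.

We will see in Theorem~\ref{thm:cubic} that the $n_\beta$ are integers, that $n_\beta=n_{F-\beta}$, and that $n_{F/2}$ is even. Choose one class $\beta_i$ from each pair $\{\beta,F-\beta\}$ in $\cP$. Put $x_i=n_{\beta_i}$, or $x_i=\frac12n_{\beta_i}$ if $2\beta_i=F$. We may then take $\rho_X=\sum x_i[\beta_i|_A]$.

By Grothendieck--Riemann--Roch,
\[c_1(R\pi_*\cO_X(D))-c_1(R\pi_*\cO_X)=\tfrac12\bigl(h(D)+f(D)K\bigr).\]
Since $f^2\equiv f \pmod 2$, the quadratic form
\begin{equation}\label{eq:b}
\tilde b=\tfrac12\,(h+f^2K)
\end{equation}
takes values in $\Gamma$. It is therefore an element of $\operatorname{Sym}^2\Lambda^*\otimes\Gamma=H^4(B\T;\Gamma)$. The \emph{Green--Schwarz class} $b_X\in H^4(BA;\Gamma)$ is its restriction to $A$. Replacing each $D$ by $D+\pi^*\gamma(D)$, with $\gamma$ linear, adds $f\gamma$ to $\tilde b$ and leaves $b_X$ unchanged.

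If $G'$ is simply connected, we can choose $\Lambda$ to contain the $E_i$. We have $\pi_*(D\cdot E_i)=k_i(D\cdot e_i)\,\pi(E_i)$, where $k_i$ is the number of connected components of a general fiber of $E_i$. Also $E_i\cdot e_i=-2$. It follows that the reflections $D\mapsto D+(D\cdot e_i)E_i$ preserve $h$ and $f$. Since $H^4(B\widetilde G;\Z)$ is the group of Weyl invariants in $H^4(B\T;\Z)$ \cite{Hen}, the class $b_X$ extends to $G$.

\section{Relations in codimension two}\label{sec:rel}

Let $p:\cC\to S$ be a flat projective family, over a smooth base, of local complete intersection curves with $h^0(\cO)=1$ and trivial dualizing sheaf. Let $T_p$ be the virtual tangent bundle. Then $c_1(T_p)=-p^*\lambda$, where $\lambda$ is the Hodge class, and Grothendieck--Riemann--Roch gives $p_*c_2(T_p)=12\lambda$. For a class $D\in H^2(\cC;\Q)$ of degree $d$ on the fibers, put $h=p_*D^2$ and
\begin{align*}
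\Theta_0&=36\lambda^2+\tfrac12\,p_*c_3(T_p),\\
\Theta_1&=6d^2\lambda^2+6\lambda h-d\,p_*(c_2(T_p)D),\\
\Theta_2&=3h^2+d^4\lambda^2-4d\,p_*D^3 .
\end{align*}
These classes commute with base change. They do not change when a class from $S$ is added to $D$.

Fix $d\ge3$. Let $U\subset\operatorname{Hilb}(\PP^{d-1})$ parametrize the Gorenstein genus one curves that are embedded by a complete linear system of degree $d$ and are either integral or of type $I_2$. By the first paragraph of Appendix~\ref{app:def}, $U$ is smooth and its universal family is versal for the singular points of each curve. We work in $\PGL_d$-equivariant rational cohomology, with $D=\frac1dc_1(\cO(d))$.

On a singular curve in $U$, the automorphisms act transitively on the line bundles of a given positive multidegree. So the singular curves form the following orbits:
\begin{itemize}
\item the nodal curves, in codimension one, with finite stabilizers;
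\item the cuspidal curves, a closed orbit $O_c$ of codimension two;
\item for $1\le k\le d/2$, the $I_2$ curves with components of degrees $k$ and $l=d-k$, a closed orbit $O_k$ of codimension two.
\end{itemize}

\begin{proposition}\label{prop:rel}
For $j=0,1,2$ we have, in $H^4_{\PGL_d}(U;\Q)$,
\[\Theta_j=\sum_{1\le k\le d/2}\bigl(k(d-k)\bigr)^j\,[O_k].\]
\end{proposition}

\begin{proof}
We use the stratification method of Atiyah and Bott \cite{AB}. The smooth curves have finite stabilizers, and their orbit space is the $j$-line. So neither this stratum nor the nodal orbit has rational equivariant cohomology in positive degree. By the Gysin sequences, $H^4_{\PGL_d}(U;\Q)$ is spanned by $[O_c]$ and the $[O_k]$.

Each of these disjoint orbits has a point fixed by a one-parameter subgroup, whose equivariant parameter we call $w$. At that point the class of the orbit restricts to the Euler class of its normal space, and the classes of the other orbits restrict to zero. We will see that the Euler classes are nonzero, so it is enough to check the relations at these points. There $p_*$ is computed by localization. A plane singular point with tangent weights $a,a'$ and equation of weight $e$ has
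\[c(T_p)=\frac{(1+a)(1+a')}{1+e},\]
and it contributes with the factor $e/aa'$.

For the cusp $y^2=x^3$, take $(a,a',e)=(2w,3w,6w)$. Then $c(T_p)=1-w+12w^2-72w^3+\cdots$ at the cusp, and $T_p$ is a line bundle elsewhere. We may take $D=d[\infty]$, where $[\infty]^2=-w[\infty]$. The normal space to $O_c$ has weights $4w$ and $6w$.

For the $I_2$ curve, let the two components have tangent weights $a=lw$ and $a'=kw$ at one node, and the opposite weights at the other. On both components the values of $D$ at the two nodes then differ by $ka=la'=klw$, so the line bundle is preserved. We may take these values to be $\pm klw/2$. At the first node $e=dw$, $c_1(T_p)=0$, $c_2(T_p)=aa'$ and $c_3(T_p)=-aa'e$. The normal space to $O_k$ has weights $\pm dw$.

The results are collected in Table~\ref{tab}. At the cusp they give $\Theta_j=0$. At the $I_2$ curve they give $\Theta_j=(kl)^j(-d^2w^2)$, as required.
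\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&$\lambda$&$h$&$p_*D^3$&$p_*(c_2D)$&$p_*c_3$&Euler class\\\hline
$O_c$&$w$&$-d^2w$&$d^3w^2$&$0$&$-72w^2$&$24w^2$\\
$O_k$&$0$&$0$&$\frac14dk^2l^2w^2$&$dkl\,w^2$&$-2d^2w^2$&$-d^2w^2$\\\hline
\end{tabular}
\smallskip
\caption{Restrictions to the fixed curves}\label{tab}
\end{table}

\section{The cubic form and the Euler characteristic}\label{sec:cubic}

The fibers of $X$ can be much worse than $I_2$, and they can be reducible in codimension one. We get around this by placing $X$ in a larger family. Write $m_i=\beta_i(f-\beta_i)$, a quadratic form on $\Lambda$.

\begin{theorem}\label{thm:cubic}
For $\beta\in\cP$ the number $n_\beta$ is an integer, $n_\beta=n_{F-\beta}$, and $n_\beta$ is even if $2\beta=F$. As polynomials on $\Lambda$,
\begin{align}
\sum x_i&=\tfrac12\chi_{top}(X)+30K^2,\label{eq:0}\\
\sum x_i\,m_i&=(12+4K^2)f^2-6K\cdot h-fc,\label{eq:1}\\
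\sum x_i\,m_i^2&=3h\cdot h+K^2f^4-4f\kappa .\label{eq:2}
\end{align}
\end{theorem}

\begin{proof}
Let $L$ be a very ample line bundle on $X$ with $H^1(L|_C)=0$ for all fibers $C$, and let $d=L\cdot F$. The fibers define a morphism $g$ from $B$ to a Hilbert scheme. By Proposition~\ref{prop:def}, $g(B)$ lies in a smooth open set $\cH$ whose universal curve $\cC$ is smooth. Outside a closed set of codimension at least three, every curve of $\cH$ is integral or of type $I_2$. Removing that set changes neither $H^4$ nor the cycles of codimension two.

For $0<k<d$, let $\cZ_k\subset\cH$ be the closure of the locus of $I_2$ curves with a component of degree $k$, counted twice if $2k=d$. Thus $\cZ_k=\cZ_{d-k}$. Over the good open set, the bundle of projective frames of $p_*\cO(1)$ maps equivariantly to $U$. This map is transverse to each $O_k$, because both families are versal for the two nodes. So Proposition~\ref{prop:rel} gives
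\begin{equation}\label{eq:onH}
\Theta_j=\tfrac12\sum_{0<k<d}\bigl(k(d-k)\bigr)^j\,[\cZ_k]\qquad\text{in }H^4(\cH;\Q).
\end{equation}

We claim that
\begin{equation}\label{eq:GV}
\deg g^*[\cZ_k]=\sum_{\beta\cdot L=k}n_\beta\qquad(0<k<d).
\end{equation}
Let $\overline M_k$ be the space of genus zero stable maps of degree $k$ to the fibers of $\cC$. It is proper over $\cH$. Since $\omega_\cC$ is trivial on the fibers, its virtual dimension is $\dim\cH-2$. Let $\mu_k$ be the pushforward of its virtual class to $\cH$.

Suppose that $S\to\cH$ is a morphism with $S$ and $\cC_S=\cC\times_\cH S$ smooth. There is an exact sequence
\[0\to T_{\cC_S}\to T_\cC\oplus T_S\to T_\cH\to0 .\]
The bundles $T_S$ and $T_\cH$ are trivial on each stable map, so they have no $H^1$ in genus zero. The obstruction theories of stable maps to $\cC_S$ and to $\cC$ are therefore compatible, and the first virtual class is the Gysin pullback of the second \cite[Prop.~5.10]{BF}. Taking $S=B$ gives $\deg g^*\mu_k=\sum_{\beta\cdot L=k}\mathrm{GW}_\beta$.

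A map of degree $k<d$ cannot land in an integral fiber, so $\mu_k$ is a combination of the components of the $I_2$ locus. To find the coefficients, take for $S$ a surface transverse to that locus at one point. Near the two nodes, $\cC_S$ has equations $xy=t_1$ and $x'y'=t_2$, where $t_1,t_2$ are coordinates on $S$. So $\cC_S$ is smooth, and both components of the fiber are $(-1,-1)$-curves. A map of degree less than $d$ covers only one of them, and the covers of degree $e$ contribute $e^{-3}$ \cite{Voi}. Hence $\mu_k=\sum_{e\mid k}e^{-3}[\cZ_{k/e}]$, and \eqref{eq:GV} follows by induction on $k$.

Next we separate the classes. Fix an open cone whose closure, apart from the origin, consists of ample classes. Let $\mathcal E$ be the finite set of effective fiber classes $\beta\neq0$ with $\beta\cdot L<F\cdot L$ for some $L$ in the cone. It contains $\cP$. Take $L$ in the cone, divisible enough for the above to apply, such that $\beta\mapsto\beta\cdot L$ is injective on $\mathcal E\cup(F-\mathcal E)$. Each sum in \eqref{eq:GV} then has at most one term. If $\beta\cdot L<d$ and $n_\beta\ne0$, the equality $\cZ_k=\cZ_{d-k}$ shows that $F-\beta$ is effective and that $n_{F-\beta}=n_\beta$. Integrality and the parity of $n_{F/2}$ follow from \eqref{eq:GV}. Moreover, the right side of \eqref{eq:onH} pulls back to $\sum x_i\,m_i(L)^j$.

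On $B$ we have $\lambda=-K$ and $c(T_X)=c(T_\pi)\,\pi^*c(T_B)$. Therefore
\[c_2(X)\cdot L=\pi_*(c_2(T_\pi)L)+d(12-2K^2),\qquad \chi_{top}(X)=\pi_*c_3(T_\pi)+12K^2 .\]
Substituting into the $\Theta_j$ gives \eqref{eq:0}--\eqref{eq:2} evaluated at $L$. The allowed classes $L$ are Zariski dense, so the identities hold on $\Pic X\otimes\Q$.
\end{proof}

Equation \eqref{eq:0} is the Euler characteristic formula of \cite[\S6]{GM2}. There are $h^{2,1}(X)+1$ hypermultiplets and $r$ vector multiplets neutral under $A$, so \eqref{eq:0} gives
\begin{equation}\label{eq:grav}
n_H-n_V=\textstyle\sum x_i+h^{2,1}(X)+1-r=30K^2+n_T+3=273-29n_T .
\end{equation}

\section{Six-dimensional anomalies}\label{sec:anom}

In this section $G$ is any compact Lie group and $b\in H^4(BG;\Gamma)$. As in \cite{GM2}, $\rho$ is a virtual representation, possibly with half-integer coefficients, such that $\rho\oplus\bar\rho$ is quaternionic. The gravitational anomalies cancel if $n_H-n_V=273-29n_T$ and $K^2=9-n_T$. The local gauge and mixed anomalies cancel if
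\begin{equation}\label{eq:local}
\bigl[\hat A\,(\operatorname{ch}\rho-\dim\rho)\bigr]_8=\tfrac12\,b\cdot\bigl(b-\tfrac12p_1K\bigr)
\end{equation}
in rational cohomology. In terms of the weights $q$ of $\rho$ on a maximal torus, this says
\begin{equation}\label{eq:weights}
\textstyle\sum q^2=12K\cdot b,\qquad \sum q^4=12\,b\cdot b .
\end{equation}
For semisimple $G$, the gauge divisor of \cite[\S5]{GM2} is $-2b$, and \eqref{eq:weights} consists of the last two anomaly conditions given there.

Let $M$ be a closed Riemannian spin $7$-manifold carrying a $G$-bundle with connection. Let $\xi_\rho(M)\in\R/\Z$ be half of the reduced eta invariant $\frac12(\eta+\dim\ker)$ of the Dirac operator twisted by $\rho\oplus\bar\rho$. We fix the sign so that $\xi_\rho(M)=\int_Z\hat A\operatorname{ch}\rho$ when the data bound $Z$ \cite{APS}. Spinors in dimension seven are real. So if $\rho$ has integer coefficients, $\xi_\rho$ is the reduced eta invariant of $\rho$, and equally of $\bar\rho$.

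The connection refines $b$ to a differential character $\check b$ on $M$ \cite{CS}. Since $\Omega_7^{\Sp}(K(\Gamma,4))=0$ \cite{Stong}, $M$ bounds a spin manifold $Z'$ over which $\check b$ extends, with curvature $y$ say. All data are taken to be products near the boundary. Following \cite{HTY}, put
\[q_b(M)=\tfrac12\int_{Z'}y\cdot\bigl(y-\tfrac12p_1K\bigr)\in\R/\Z .\]
We will need to compute this on a bounding manifold that is only $\mathrm{spin}^c$.

\begin{lemma}\label{lem:spinc}
Let $M$ bound a $\mathrm{spin}^c$ manifold $Z$. Suppose that the determinant line bundle has a connection, with curvature $\varphi$, and a flat trivialization near $M$ that induces the spin structure of $M$. If $\check b$ extends over $Z$ with curvature $y$, then
\[q_b(M)=\tfrac12\int_Z y\cdot\bigl(y-\tfrac12(p_1+\varphi^2)K\bigr).\]
In particular, $q_b(M)$ does not depend on $Z'$.
\end{lemma}

\begin{proof}
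Glue $Z$ and $-Z'$ to form a closed $\mathrm{spin}^c$ manifold $Y$, on which $y$ represents an integral class. The sum of $TY$ and the determinant line is spin, and half its first Pontryagin class is $\nu=\frac12(p_1+\varphi^2)$. This reduces modulo $2$ to $w_4(Y)+w_2(Y)^2$, which is the fourth Wu class. As $K$ is characteristic in $\Gamma$, the integer $\int_Yy\cdot(y-\nu K)$ is even.
\end{proof}

Now set
\begin{equation}\label{eq:alpha}
\alpha(M)=\xi_{\rho-\dim\rho}(M)-q_b(M)\in\R/\Z .
\end{equation}
If \eqref{eq:local} holds, $\alpha$ vanishes on boundaries and so defines a homomorphism $\Omega_7^{\Sp}(BG)\to\R/\Z$. This is the residual anomaly of \cite{MM} for the Green--Schwarz form $\frac14p_1K-b$, written with the quadratic refinement of \cite{HTY} as in \cite{DT}. There is no purely gravitational term, because $\Omega_7^{\Sp}=0$. We call $(G,\rho,b)$ \emph{anomaly-free} if \eqref{eq:local} holds and $\alpha=0$.

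\section{Global anomaly cancellation}\label{sec:global}

We begin with an integrality statement, which goes back in substance to Wall \cite{Wall} and Witten \cite{WitFlux}. Let $P=P_3+P_1$ be the sum of a rational cubic form and a rational linear form on $\Lambda$. Let $W$ be a closed spin $6$-manifold with a $\T$-bundle of class $u\in H^2(W;\Lambda)$. Put
\[I_W(P)=\int_W\Bigl(P_3(u)+\tfrac14\,p_1(W)\,P_1(u)\Bigr).\]
If $W=\mathbb{CP}^3$ and $u$ is $D\in\Lambda$ times the hyperplane class, then $I_W(P)=P(D)$.

\begin{lemma}\label{lem:int}
If $P$ takes integer values on $\Lambda$, then $I_W(P)\in\Z$.
\end{lemma}

\begin{proof}
For $\ell\in\Lambda^*$ put $P_\ell=(\ell^3-\ell)/6$. Then $I_W(P_\ell)$ is the index of a twisted Dirac operator. So it is enough to show that $P$ is an integer combination of the $P_\ell$. Their span contains $\ell=P_{2\ell}-8P_\ell$. Taking second and third differences in $\ell$, it also contains $\frac12\ell\ell'(\ell+\ell')$ and $\ell\ell'\ell''$. In coordinates, write
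\[P=\sum a_iP_{t_i}+\tfrac12\sum_{i\ne j}a_{ij}t_i^2t_j+\sum_{i<j<k}a_{ijk}t_it_jt_k+\sum a'_it_i .\]
The $a_i$, $a_{ij}$ and $a_{ijk}$ are third differences of $P$, hence integers. The values at basis vectors and at sums of two basis vectors show that $a'_i\in\Z$ and $a_{ij}\equiv a_{ji}\pmod 2$. So $P$ lies in the span.
\end{proof}

The next statement is purely topological. It does not assume that the data come from a threefold.

\begin{proposition}\label{prop:top}
Let $\Lambda$ be a lattice, let $0\ne f\in\Lambda^*$, and let $A=\ker f\subset\T$. Let $\rho=\sum x_i[\beta_i|_A]$ with $x_i\in\Z$ and $\beta_i\in\Lambda^*$. Let $b$ be the restriction of a class $\tilde b\in H^4(B\T;\Gamma)$, and put $h=2\tilde b-f^2K$.
\begin{enumerate}
\item Condition \eqref{eq:local} holds if and only if there are a rational cubic form $\kappa$ and a rational linear form $c$ that satisfy \eqref{eq:1} and \eqref{eq:2}.
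\item In that case, $\alpha=0$ if and only if $\frac16\kappa+\frac1{12}c$ takes integer values on $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forms $\kappa$ and $c$ exist exactly when \eqref{eq:1} and \eqref{eq:2} hold on the hyperplane $f=0$. There $m_i=-\beta_i^2$ and $h=2\tilde b$, and the two equations become \eqref{eq:weights}. This proves (1).

Let $M$ carry an $A$-bundle with connection. On the induced $\T$-bundle, the line bundle $L_f$ associated with $f$ has a flat trivialization. By Lemma~\ref{lem:bord}(1), $M$ bounds a manifold $Z$ with a $\T$-bundle and a $\mathrm{spin}^c$ structure of determinant $L_f$, extending the data on $M$. Extend the metric and the connection. We evaluate polynomials on $\Lambda$ on the curvature, so that $f$, $\beta_i$ and $h$ become closed forms on $Z$. The form $f$ vanishes near $M$. Put $\bar p=p_1(Z)-f^2$.

We may replace $\rho$ by $\bar\rho$ in $\xi$. Since $(\frac f2-\beta_i)^2=\frac{f^2}4-m_i$, we have
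\[\bigl[\hat A\,e^{f/2}(e^{-\beta_i}-1)\bigr]_8=\frac{m_i^2}{24}+\frac{\bar p\,m_i}{48}.\]
The index theorem of \cite{APS} for the $\mathrm{spin}^c$ Dirac operator, with \eqref{eq:1} and \eqref{eq:2}, now gives
\[\xi_{\rho-\dim\rho}(M)=\int_Z\Bigl(\frac{h\cdot h}8-\frac{\bar p\,K\cdot h}8+\frac{K^2f^4}{24}+\frac{(3+K^2)\bar pf^2}{12}-\frac{f\kappa}6-\frac{\bar pfc}{48}\Bigr).\]
The $\T$-connection extends $\check b$ with curvature $\frac12(h+f^2K)$. So Lemma~\ref{lem:spinc} gives
\begin{align*}
q_b(M)&=\frac18\int_Z(h+f^2K)\cdot(h-f^2K-\bar pK)\\
&=\frac18\int_Z\bigl(h\cdot h-\bar p\,K\cdot h-K^2f^4-K^2\bar pf^2\bigr).
\end{align*}
The terms containing $h$ cancel, and we are left with
\[\alpha(M)=\int_Zf\wedge\Bigl(\frac{\bar pf}4+K^2\Bigl(\frac{f^3}6+\frac{5\bar pf}{24}\Bigr)-\frac\kappa6-\frac{\bar pc}{48}\Bigr).\]

Extend the trivialization of $L_f$ on $M$ to a transverse section over $Z$, and let $W$ be its zero set. Then $W$ is a closed $6$-manifold, Poincar\'e dual to the form $f$, with normal bundle $L_f$. Hence $w_2(W)=w_2(Z)+f=0$ and $p_1(W)=\bar p$. It follows that
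\begin{equation}\label{eq:key}
\alpha(M)=I_W(P),\qquad P=f+K^2\,\frac{f^3+5f}6-\Bigl(\frac\kappa6+\frac c{12}\Bigr).
\end{equation}
The first two terms of $P$ take integer values. If the third does too, then $\alpha(M)=0$ by Lemma~\ref{lem:int}.

Conversely, given $D\in\Lambda$, take $W=\mathbb{CP}^3$ with the $\T$-bundle defined by $D$, and let $Z$ be the disc bundle of $L_f$. It is $\mathrm{spin}^c$ with determinant $L_f$. The tautological section gives its boundary $M$ a spin structure and an $A$-bundle. By \eqref{eq:key}, $\alpha(M)=-\frac16\kappa(D)-\frac1{12}c(D)$ modulo $\Z$.
\end{proof}

For a Calabi--Yau threefold, $\frac16D^3+\frac1{12}c_2(X)\cdot D=\chi(\cO_X(D))$ is an integer. So Theorem~\ref{thm:cubic} and Proposition~\ref{prop:top} show that $(A,\rho_X,b_X)$ is anomaly-free. To pass to $G$, note that \eqref{eq:local} can be checked on a maximal torus, and that $\alpha$ is compatible with restriction to subgroups. Lemma~\ref{lem:surj} shows that $\Omega_7^{\Sp}(BA)\to\Omega_7^{\Sp}(BG)$ is onto once $|\pi_1(G')|$ is inverted. Together with \eqref{eq:grav}, this proves:

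\medskip
\noindent{\bf Main Result.} {\em Let $\pi:X\to B$ be a flat genus one fibration of a smooth projective Calabi--Yau threefold over a smooth surface, with local sections.
\begin{enumerate}
\item The gravitational anomalies cancel, and $(A,\rho_X,b_X)$ is anomaly-free. That is, the local anomalies cancel and $\alpha$ vanishes on all of $\Omega_7^{\Sp}(B(U(1)^r\times\Z_N))$, with the Green--Schwarz class given by \eqref{eq:b}.
\item Let $G\supset A$ be as in Section~\ref{sec:group}. Let $(\rho,b)$ be data for $G$ such that $b|_A=b_X$, and such that $\rho\oplus\bar\rho$ restricts to $\rho_X\oplus\overline{\rho_X}$ up to trivial summands. Then the local anomalies cancel. If $G'$ is simply connected, $(G,\rho,b)$ is anomaly-free. In general, every prime dividing the order of $\alpha$ divides $|\pi_1(G')|$.
\end{enumerate}}
\medskip

Part (1) has no further hypotheses. In part (2), the class $b$ exists when $G'$ is simply connected, by Section~\ref{sec:matter}. The representation $\rho$ is the matter representation of the F-theory dictionary. We do not construct it, and we use only that its weights are the ones counted by the $n_\beta$.

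\section{Examples}\label{sec:ex}

Suppose that $\Lambda=\Z D$, so that $A=\Z_N$ with $N=D\cdot F$. Let $x_k$ be the number of hypermultiplets of charge $\pm k$, for $0<k\le N/2$. Put
\[s_j=\sum_kx_k\bigl(k(N-k)\bigr)^j,\qquad b=\tfrac12\bigl(\pi_*D^2+N^2K\bigr)\in\Gamma .\]
Equations \eqref{eq:1} and \eqref{eq:2} give
\begin{multline*}
24N\chi(\cO_X(D))=12\,b\cdot\bigl(b-(N^2+2)K\bigr)-s_2-2s_1\\
+24N^2+4N^2(N^2+5)K^2 .
\end{multline*}
The last two terms are divisible by $24N$. Moreover $c(D)=12\chi(\cO_X(D))-2D^3$ is even. So for every $N$ and every base,
\begin{equation}\label{eq:cong}
\begin{aligned}
s_2+2s_1&\equiv12\,b\cdot\bigl(b-(N^2+2)K\bigr)&&\pmod{24N},\\
s_1&\equiv-12\,b\cdot K&&\pmod{2N}.
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Example 1.} For $N=2$, \eqref{eq:cong} says that $x_1\equiv4\,b\cdot(b+2K)\pmod{16}$. Over $\PP^2$ this forces $x_1\equiv0$ or $12\pmod{16}$. For the double cover of $\PP^1\times\PP^2$ branched in bidegree $(4,6)$, with $D$ pulled back from $\PP^1$, we have $h=\kappa=0$. Then \eqref{eq:2} gives $x_1=144$.

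\medskip
\noindent{\bf Example 2.} For $N=3$, \eqref{eq:cong} says that $x_1\equiv-3\,b\cdot(b+K)\pmod 9$. Over $\PP^2$ we obtain
\[x_1\equiv0\ \text{ or }\ 6\pmod9 .\]
This is the pattern observed in \cite{DOS}, now proved for all such threefolds. The class $b=\frac12(h-27)$ agrees modulo $3$ with the coefficient $\frac12(h+3)$ proposed there. Equation \eqref{eq:2} reads $4x_1=3h^2+729-12\kappa$. For the bicubic in $\PP^2\times\PP^2$ we have $(h,\kappa)=(3,0)$, so $x_1=189$. The first model of \cite{DOS} has $(h,\kappa)=(7,14)$, so $x_1=177$, as listed there.

\medskip
\noindent{\bf Example 3.} Suppose that $X$ has a section and a torsion free Mordell--Weil group. Then $G$ is connected with simply connected derived group, and part (2) applies. This includes all the cases of \cite{GM2} with trivial Mordell--Weil group, whatever the singular fibers. Without a section, part (2) applies for instance to $G=S(U(2)\times U(3))\times\Z_N$.

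\section{Discussion}\label{sec:disc}

Proposition~\ref{prop:top} is an equivalence. Starting from a spectrum for $A$ and a class $b$ with no local anomaly, one can use \eqref{eq:1} and \eqref{eq:2} to write down the cubic form and second Chern class of a would-be threefold. The global anomaly vanishes exactly when these satisfy Riemann--Roch integrality. So the spin bordism of $BA$ imposes no condition beyond that one.

Several cases remain open. If $G'$ is not simply connected, we do not control $\alpha$ at the primes dividing $|\pi_1(G')|$. If the monodromy fixes no fiber component of multiplicity one, we obtain only the statement for $A$. We do not treat discrete symmetries coming from torsion in $H^3(X,\Z)$. According to \cite{DKS}, non-cyclic finite gauge groups should require singular threefolds, and it would be interesting to extend Section~\ref{sec:rel} to that setting. Finally, local sections are used in an essential way in Appendix~\ref{app:def}, and we make no claim about multiple fibers.

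\appendix
\section{Deformations of the fibers}\label{app:def}

Let $C\subset\PP$ be a reduced local complete intersection curve in a projective space, with $H^1(\cO_C(1))=0$. The kernel of the surjection $\cN_{C/\PP}\to T^1_C$ is a quotient of $T_\PP|_C$, so it has no $H^1$. Hence the Hilbert scheme is smooth at $C$, and it maps smoothly to the product of the versal deformation spaces of the singular points of $C$.

Now let $L$ be as in the proof of Theorem~\ref{thm:cubic}. It defines an embedding $X\subset\PP$ and a morphism $g:B\to\operatorname{Hilb}(\PP)$.

\begin{proposition}\label{prop:def}
There is a smooth connected open set $\cH\supset g(B)$, with smooth universal curve $p:\cC\to\cH$, such that:
\begin{enumerate}
\item every curve $C$ in $\cH$ is a local complete intersection with a smooth point, and satisfies $h^0(\cO_C)=1$, $\omega_C\cong\cO_C$ and $H^1(\cO_C(1))=0$;
\item outside a closed set of codimension at least three, every curve in $\cH$ is integral or of type $I_2$.
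\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: smoothness.} Let $C$ be a fiber of $\pi$, with a smooth point $o$, and write $\cN=\cN_{C/\PP}$. By the Euler sequence and Serre duality, $H^0(\Omega_\PP|_C)=0$. So a section of $\cN^*$ maps to zero in $\Omega_\PP|_C$, and therefore vanishes at $o$. Its image in $\cN^*_{C/X}\cong\cO_C^{\oplus2}$ is constant, hence zero. The section then lies in $\cN^*_{X/\PP}|_C$, which is a subbundle of $\Omega_\PP|_C$, so it is zero. Thus $H^1(\cN)=H^0(\cN^*)^*=0$, and the Hilbert scheme is smooth at $C$.

The smooth variety $X$ is cut out of $\cC\times B$ by a regular sequence, namely the flat pullback of the equations of the graph of $g$. So $\cC$ is smooth along $C$. The properties in (1) are together an open condition, and we let $\cH$ be a small connected neighborhood of $g(B)$. Put $n=\dim\cH$.

\emph{Step 2: two vanishing statements.} Let $C$ be any curve in $\cH$, and let $T_\cH=H^0(\cN)$ be the tangent space there. Consider
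\[0\to\cN^*\to\Omega_\PP|_C\oplus(T_\cH^*\otimes\cO_C)\to\Omega_\cC|_C\to0 .\]
The map $H^1(\cN^*)\to T_\cH^*\otimes H^1(\cO_C)$ is Serre dual to the identity of $T_\cH$, so it is injective. Hence every section of $\Omega_\cC|_C$ comes from $T_\cH^*$. In particular, a nonzero section does not vanish at any smooth point of $C$.

For a closed subscheme $C'\subset C$ and a vector bundle $E$ on $C$, the dual of $H^1(E|_{C'})$ is $\Hom(E|_{C'},\cO_C)$. This is the space of sections of $E^*$ killed by the ideal of $C'$. Taking $E=\cO_C$ and $E=T_\cC|_C$ gives:
\begin{enumerate}
\item[(a)] $H^1(\cO_{C'})=0$ if $C'\ne C$;
\item[(b)] $H^1(T_\cC|_{C'})=0$ if $C'$ misses a smooth point of $C$.
\end{enumerate}

\emph{Step 3: the number of components.} Suppose that $C$ is not integral. It is Cohen--Macaulay and has a smooth point $o$, so it is reducible. By (a), each reduced component is a smooth rational curve, and two components that meet and do not exhaust $C$ form a curve with one node.

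Let $C_0$ be the component through $o$. Let $C'$ be the residual curve, defined by the ideal $\mathcal Hom(\cO_{C_0},\cO_C)\cong\omega_{C_0}$. It is supported on the other components. We have $\chi(\cO_{C'})=0-\chi(\omega_{C_0})=1$, so $C'$ is connected by (a).

If $C'$ is reducible, it contains a nodal curve $R$ with two components. The bundle $T_\cC|_R$ has degree zero and, by (b), no $H^1$. So the space of maps $R\to\cC$ has dimension $n+1$ at this point. As $\dim\operatorname{Aut}R=4$, the curves $C$ that contain such an $R$ form a set of dimension at most $n-3$.

\emph{Step 4: reducedness.} It remains to consider the case in which $C'$ is supported on one curve $C_1\cong\PP^1$. The normal bundle $\cN_1$ of $C_1$ in $\cC$ has rank $n$ and degree $-2$, and $H^1(\cN_1)=0$ by (b). So these curves $C_1$ form a smooth family of dimension $n-2$. By generic smoothness, after discarding a subset of $\cH$ of dimension at most $n-3$, we may assume that $H^0(\cN_1)\to T_\cH$ is injective.

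This map is induced by $\cN_1\to T_\cH\otimes\cO_{C_1}$, so it kills every section that has a zero. Hence $\cN_1\cong\cO^{\oplus(n-2)}\oplus\cO(-1)^{\oplus2}$. Take a smooth surface $S\subset\cH$ through $C$ whose tangent space is complementary to the image of $H^0(\cN_1)$. Then $p^{-1}(S)$ is smooth along $C_1$, and $C_1$ is a $(-1,-1)$-curve in it.

Filter $\cO_{C'}$ by the powers of the ideal of $C_1$. The $j$-th graded piece is a quotient of $\cO(j)^{\oplus(j+1)}$, so it has positive Euler characteristic unless it is zero. Since $\chi(\cO_{C'})=1=\chi(\cO_{C_1})$, we get $C'=C_1$.

Thus $C$ is a reduced union of two smooth rational curves. Their intersection has length two, because $\chi(\cO_C)=0$. So $C$ is of type $I_2$ or has a tacnode. By the first paragraph of this appendix, tacnodes occur in codimension three.
\end{proof}

\section{Bordism computations}\label{app:bord}

Let $\widetilde J$ be a connected compact Lie group with a character $f$. We write $\Omega^f_*(B\widetilde J)$ for the bordism group of manifolds with a $\widetilde J$-bundle and a $\mathrm{spin}^c$ structure of determinant $L_f$. It is the spin bordism of the Thom spectrum of $L_f$, normalized to start in degree zero.

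\begin{lemma}\label{lem:bord}
Suppose that the derived group $J'$ of $\widetilde J$ is a product, possibly empty, of copies of $SU(2)$ and $SU(3)$. Let $\T_J$ be a maximal torus. Then:
\begin{enumerate}
\item $\Omega_7^f(B\widetilde J)=0$;
\item $\Omega_6^{\Sp}(B\T_J)\to\Omega_6^{\Sp}(B\widetilde J)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a connective spectrum of finite type whose homology is free and lies in even degrees. Let $Q^*(Y)$ be the cohomology of the complex $(H^*(Y;\Z_2),\Sq^2)$. The spin bordism groups of a point vanish in degrees $3$, $5$ and $7$. So for $s=5,7$ the only term of total degree $s$ in the Atiyah--Hirzebruch spectral sequence is $E^2_{s-1,1}$. The differentials $d_2$ into and out of this term are dual to $\Sq^2$, the first after reduction modulo $2$ \cite{Tei}. Hence
\begin{equation}\label{eq:AH}
Q^{s-1}(Y)=0\ \Longrightarrow\ \Omega_s^{\Sp}(Y)=0\qquad(s=5,7).
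\end{equation}
On the Thom spectrum of $L_f$, the differential is $\Sq^2+f$.

Let $\mathcal R$ be the mod $2$ cohomology ring of the classifying space of a torus. For any $\ell\in\mathcal R$ of degree two, $(\mathcal R,\Sq^2+\ell)$ has no cohomology in positive degrees. Indeed, in a suitable basis it is a tensor product of the complexes $t^k\mapsto kt^{k+1}$ and $t^k\mapsto(k+1)t^{k+1}$. The first has cohomology only in degree zero, and the second is acyclic.

The standard representation of each factor of $J'$ extends to $\widetilde J$. By Leray--Hirsch, $H^*(B\widetilde J;\Z)$ is a polynomial ring over $H^*(B(\widetilde J/J');\Z)$ on the classes $c_2$ and $c_3$ of these representations. Now let $\mathcal R$ refer to the torus $\widetilde J/J'$. We have $\Sq^2c_2=c_1c_2+c_3$ and $\Sq^2c_3=c_1c_3$, with $c_1\in\mathcal R$. So the cohomology of $\Sq^2+f$ in degree six is computed by a direct sum of the following subcomplexes:
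\begin{itemize}
\item $\mathcal R$ itself;
\item an acyclic complex $\mathcal Rc_2\oplus\mathcal Rc_3$ for each $SU(3)$;
\item a copy $\mathcal Rc_2$ of $(\mathcal R,\Sq^2+f+c_1)$, shifted by four, for each $SU(2)$.
\end{itemize}
None of them has cohomology in degree six, whatever $f$ is. With \eqref{eq:AH}, this proves (1).

The map $B\T_J\to B\widetilde J$ is an iterated projective bundle, so it is onto in homology. Let $Y$ be the fiber of the corresponding map of suspension spectra. Its homology is free and even, and there is an exact sequence
\[0=Q^4(B\T_J)\to Q^4(Y)\to Q^6(B\widetilde J)=0 .\]
So $\Omega_5^{\Sp}(Y)=0$ by \eqref{eq:AH}, which proves (2).
\end{proof}

\begin{lemma}\label{lem:surj}
Let $\widetilde G$ be a connected compact Lie group with maximal torus $\T$ and derived group $G'$. Let $f$ be a nontrivial character, and put $G=\ker f$ and $A=G\cap\T$. Then $\Omega_7^{\Sp}(BA)\to\Omega_7^{\Sp}(BG)$ is onto after inverting $|\pi_1(G')|$.
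\end{lemma}

\begin{proof}
Choose a subtorus $\mathbb S\subset\T$ complementary to $\T\cap G'$, so that $\widetilde G=G'\rtimes\mathbb S$. Replacing $G'$ by its universal cover changes $BG$ by a fibration with fiber $B\pi_1(G')$. This does not affect bordism once $|\pi_1(G')|$ is inverted. So we may assume that $G'$ is simply connected.

In each simple factor of $G'$, choose a subgroup generated by long roots: an $SU(2)$ if the factor is $Sp(k)$ with $k\ge1$, and an $SU(3)$ otherwise. Let $J'$ be the product of these subgroups. We claim that $G'/J'$ is $5$-connected and that $\pi_6(G'/J')$ is free. The spaces $Sp(k)/Sp(1)$ and $SU(k)/SU(3)$ are $6$-connected, and $G_2/SU(3)=S^6$. Each remaining simple group has $\pi_4=\pi_5=\pi_6=0$ \cite{Mim}, and a long root subgroup generates its $\pi_3$. Since $\pi_4(SU(3))=0$ and $\pi_5(SU(3))=\Z$, the claim follows from the homotopy sequence.

Put $\widetilde J=J'\rtimes\mathbb S$ and $J=\widetilde J\cap G$. Then $G/J=\widetilde G/\widetilde J=G'/J'$. The group $G$ acts on this space through the connected group $\widetilde G$, so it acts trivially on homology. Hence
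\[\Omega_7^{\Sp}(BG,BJ)\cong H_6(G'/J';\Z),\]
which is free. The group $\Omega_7^{\Sp}(BG)$ is finite, so $\Omega_7^{\Sp}(BJ)\to\Omega_7^{\Sp}(BG)$ is onto.

Finally, $BJ$ is the circle bundle of $L_f$ over $B\widetilde J$. The long exact sequence in $\Omega^f_*$ for the disc bundle and its boundary contains
\[\Omega_6^{\Sp}(B\widetilde J)\to\Omega_7^{\Sp}(BJ)\to\Omega_7^f(B\widetilde J).\]
It is natural for the inclusion of $\T_J=\T\cap\widetilde J$ in $\widetilde J$. By Lemma~\ref{lem:bord}, every element of $\Omega_7^{\Sp}(BJ)$ comes from $\Omega_6^{\Sp}(B\T_J)$. It therefore comes from the subgroup $\T_J\cap G$ of $A$.
\end{proof}

\end{document}
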